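\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Vacuum Traversable Wormholes in Massive $F(T)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when teleparallel $F(T)$ gravity with a de Rham--Gabadadze--Tolley mass term has traversable wormholes that contain no matter. We use the standard static, spherically symmetric tetrad and the degenerate reference metric. The mass term, which we treat exactly, then depends on two couplings, $\epsilon\propto-m^2c_2$ and $\gamma\propto m^2c_1$. Let $F$ be convex, reduce to General Relativity at small torsion, and be such that $TF_T^2$ increases regularly over the whole real line. We prove that vacuum wormholes exist if and only if $\gamma\geq0$ and the equation $-\frac12r^2F(-2/r^2)=\epsilon-2\gamma r$ has a positive root. This root is the radius of the largest throat. The solutions are smooth, horizonless and geodesically complete, with $F_T>0$ everywhere. Explicit models of Born--Infeld type have such wormholes for arbitrarily small graviton mass, and every model with $F_{TT}(0)>0$ has arbitrarily large ones for suitable couplings. In the same setting and for arbitrary $F$, we show that the wormholes disappear at $m=0$ and that their ends cannot be exactly flat. The ends can, however, be conical with an arbitrarily small deficit of solid angle.
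\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Extensions of General Relativity (GR) are usually proposed for cosmological reasons, but they also change what is possible in strong fields. In the teleparallel family, gravity is described by a tetrad and a flat spin connection, and the Lagrangian is built from the torsion scalar $T$ \cite{Cai,Review,KS}. A Lagrangian linear in $T$ gives back Einstein's equations. A nonlinear function $F(T)$ gives a different theory, whose field equations (FEs) are still of second order.

A second extension gives the graviton a mass through the de Rham--Gabadadze--Tolley (dRGT) potential \cite{dRGT}. In work on black holes and wormholes this potential is often used with the degenerate reference metric of Vegh \cite{Vegh,CaiHu,Bhar}. The two extensions were combined, in a cosmological setting, in \cite{Wu}.

In GR a traversable wormhole needs matter that violates the null energy condition \cite{MT}, and both extensions have been used in attempts to avoid this. In $F(T)$ gravity, matter can obey the energy conditions (ECs) near a throat \cite{BHL}. Vacuum throats are known when $T$ is constant \cite{MaiLu,Calza}. In particular, the complete ``dark wormholes'' of Mai and L\"u \cite{MaiLu} have $F_T=0$ everywhere and infinite redshift at one end. Recent work gives local throat conditions for electromagnetic and fluid sources \cite{LandryEM,LandryFluid}, and classifies non-exotic solutions when matter is coupled nonminimally \cite{Banerjee}. On the massive side, vacuum wormholes have been found numerically in bigravity \cite{SV}. For the degenerate reference metric, Hansraj and Banerjee \cite{HB} showed that the mass term does not contribute to the radial null energy. With the Einstein kinetic term it therefore cannot replace exotic matter.

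The closest work is that of Landry, Sekhmani, Maurya, Ali and Saridakis \cite{Source}. They add a weak dRGT term and a perfect fluid to $F(T)$ gravity, prescribe the metric, and reconstruct $F$. They report asymptotically flat wormholes in which the mass term helps to sustain the throat and the ECs hold or are mildly violated. The reconstructed $F$ depends on the solution and on the graviton mass, however, and no solution is continued through a throat. Indeed, the profiles on which their comparison of cases is based have $b(r)/r$ constant, where $b$ is the shape function, and so have no throat. Whether a fixed massive $F(T)$ theory has complete wormholes supported by the graviton mass was thus left open.

Here we answer this question with the matter removed altogether. We fix $F$, keep the mass term exactly, and impose no ansatz on the redshift or shape function. For a broad class of convex $F$, we prove that vacuum wormholes exist if and only if $\gamma\geq0$ and
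\begin{equation}\label{main}
-\frac{r^2}{2}\,F\!\left(-\frac{2}{r^2}\right)=\epsilon-2\gamma r
\end{equation}
has a positive root, where $\epsilon$ and $\gamma$ are the massive couplings defined in \eqref{couplings}. The root is the sharp upper bound on the throat radius. We also prove that the nonlinearity of $F$ and the graviton mass are both indispensable. As far as we know, these are the first complete vacuum wormholes of massive $F(T)$ gravity.

Section \ref{sec2} sets up the FEs in a form that is regular at the throat. Section \ref{sec3} derives necessary conditions for arbitrary $F$, and Section \ref{sec4} proves existence and the classification for convex $F$. Specific models are treated in Section \ref{sec5} and physical features in Section \ref{sec6}. We conclude in Section \ref{sec7}.

\section{Spherically symmetric equations in massive $F(T)$ gravity}\label{sec2}

\subsection{Field equations and massive term}

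We use the conventions of \cite{Source,Coley}. In an orthonormal frame the FEs are
\begin{align}
\kappa\,\Theta_{(ab)}&=F_T\mathring G_{ab}+F_{TT}S_{(ab)}{}^{\mu}\partial_\mu T+\frac{g_{ab}}{2}\,[F-TF_T],\label{FEs}\\
0&=F_{TT}S_{[ab]}{}^{\mu}\partial_\mu T,\label{FEa}
\end{align}
where $\mathring G_{ab}$ is the Einstein tensor and $S_{ab}{}^\mu$ is the superpotential. Throughout, $F$ is smooth on an open interval containing $T=0$, and
\begin{equation}
F(0)=0,\qquad F_T(0)=1,
\end{equation}
so that GR is recovered at small torsion. The source $\Theta_{(ab)}$ is the sum of the matter stress, if any, and of
\begin{equation}\label{massstress}
[\Theta_{(ab)}]_{\rm mass}=\frac{m^2}{2}\left[(c_1\mathcal U_1+c_2\mathcal U_2)g_{ab}-(c_1+2c_2\mathcal U_1)\mathcal K_{ab}+2c_2\mathcal K^2_{ab}\right],
\end{equation}
with $\mathcal U_1={\rm tr}\,\mathcal K$ and $\mathcal U_2=({\rm tr}\,\mathcal K)^2-{\rm tr}\,\mathcal K^2$.

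As in the general massive case of \cite{Source}, we take $\mathcal K_{ab}={\rm Diag}[0,0,K_3,K_3]$. Since $g_{00}=-1$, we obtain\footnote{Ref.~\cite{Source} quotes $\rho_{\rm mass}=+P_{r,\rm mass}$. The sign used here is the one that follows from \eqref{massstress}, and it agrees with \cite{HB}.}
\begin{equation}
\rho_{\rm mass}=-P_{r,\rm mass}=-m^2K_3(c_1+c_2K_3),\qquad P_{t,\rm mass}=\tfrac12m^2c_1K_3 .
\end{equation}
For any redshift function, conservation of this stress reads $(c_1+2c_2K_3)\,d(rK_3)=0$, where $r$ is the areal radius \cite{HB}. Apart from a constant $K_3$, which acts as a cosmological constant, the solution is $K_3=C/r$. It corresponds to $\mathcal K=\sqrt{g^{-1}f}$ with the reference metric $f=C^2d\Omega^2$ of \cite{Vegh}, and we adopt it with $C>0$. Defining
\begin{equation}\label{couplings}
\epsilon=-\kappa m^2c_2C^2,\qquad \gamma=\tfrac12\kappa m^2c_1C,\qquad E(r)=\epsilon-2\gamma r,
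\end{equation}
we have $\kappa\rho_{\rm mass}=-\kappa P_{r,\rm mass}=E/r^2$ and $\kappa P_{t,\rm mass}=\gamma/r$. By \emph{vacuum} we mean that this is the only source.

\subsection{Tetrad/spin-connection pair through the throat}

We write the metric in terms of the proper distance $l$,
\begin{equation}\label{metric}
ds^2=-e^{2\Phi(l)}dt^2+dl^2+r(l)^2d\Omega^2,
\end{equation}
and denote $d/dl$ by a prime. The shape function is $b=r(1-r'^2)$. A throat is a point where $r'=0$ and $r''>0$, the inequality being the flaring-out condition $db/dr<1$. We use the pair of \cite{Coley,Source},
\begin{equation}\label{pair}
h^a{}_\mu={\rm Diag}\left[e^{\Phi},1,r,r\sin\theta\right],\qquad \omega_{233}=\omega_{244}=\frac{\delta}{r},\qquad \omega_{344}=-\frac{\cot\theta}{r},
\end{equation}
which satisfies \eqref{FEa} identically. The reflection $l\to-l$ exchanges the values $\delta=\pm1$, so we set $\delta=-1$. In the frame with zero spin connection the tetrad is then $h^0=e^\Phi dt$, $h^i=n^i\,dl+r\,dn^i$, with $n^i$ the unit vector on the sphere. It is smooth and nondegenerate on all of $\mathbb R^2\times S^2$. Note that $\delta$ keeps its value across a throat while $r'$ changes sign. The two sides of a wormhole are therefore inequivalent, a point also made in \cite{MaiLu}.

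For this pair the torsion scalar and the FEs \eqref{FEs} are
\begin{align}
T&=-\frac{2}{r^2}(1-r')(1-r'-2r\Phi'),\label{T}\\
\kappa\rho&=-\frac12[F-TF_T]+2(F_T)'\,\frac{1-r'}{r}+F_T\,\frac{1-r'^2-2rr''}{r^2},\label{rho}\\
\kappa P_r&=\frac12[F-TF_T]+F_T\,\frac{2rr'\Phi'+r'^2-1}{r^2},\label{Pr}\\
\kappa P_t&=\frac12[F-TF_T]+(F_T)'\left[\Phi'-\frac{1-r'}{r}\right]+F_T\left[\Phi''+\Phi'^2+\frac{r'\Phi'+r''}{r}\right],\label{Pt}
\end{align}
where $\rho$, $P_r$ and $P_t$ include the massive term. Where $r'>0$ these are the equations of \cite{Source}, with $A_1=e^\Phi$ and $1/A_2=r'$.

By a \emph{wormhole} we mean a smooth solution of \eqref{T}--\eqref{Pt} on $-\infty<l<\infty$, with $r>0$ and $F_T>0$, such that at both ends
\begin{equation}\label{ends}
r\to\infty,\qquad T\to0,\qquad \liminf|r'|>0 .
\end{equation}
Thus $r'>0$ near $l=+\infty$ and $r'<0$ near $l=-\infty$. Asymptotically flat ends, with $|r'|\to1$ and $r\Phi'$ bounded, are a special case.

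\subsection{Reduced equations}

Reductions of the massless static equations have been studied in \cite{GG}. For our purpose the convenient variables are
\begin{equation}
x=F_T\,(1-r'),\qquad z=F_T\,r\Phi',
\end{equation}
together with the following functions of $T$:
\begin{equation}
Q=TF_T^2,\qquad H=\tfrac12F-TF_T,\qquad \Psi=-\frac{2H}{Q}=\frac{2F_T-F/T}{F_T^2},\qquad W=H+\tfrac12Q .
\end{equation}
The function $\Psi$ is smooth, with $\Psi(0)=1$, and $W=O(T^2)$ as $T\to0$. Let $\tau=-\kappa r^2P_r$ denote the rescaled radial tension. Equations \eqref{T}--\eqref{Pt} are equivalent to
\begin{align}
r^2Q&=2x(2z-x),\label{Q}\\
\tau&=2(x-z)-r^2H,\label{constraint}\\
\kappa r^2(\rho+P_r)&=2(rx'+zr'),\\
\kappa r^2(\rho+P_t)&=r(x+z)'+\frac{z^2-x^2}{F_T}+2x .
\end{align}
Two algebraic identities will be used repeatedly:
\begin{align}
2x\,(x-\tau)&=r^2Q\,(1-\Psi x),\label{I1}\\
F_T\,r'\,(r'+2r\Phi')&=F_T+\tfrac12r^2(TF_T-F)-\tau .\label{I2}
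\end{align}
The first follows on multiplying $x-\tau=r^2H+2z-x$ by $2x$. The second is a rearrangement of \eqref{Pr}.

In vacuum the FEs consist of the constraint \eqref{constraint} with $\tau=E(r)$, and of
\begin{equation}\label{system}
r'=1-\frac{x}{F_T},\qquad rx'=-zr',\qquad r(x+z)'=\frac{x^2-z^2}{F_T}-2x+\epsilon-\gamma r .
\end{equation}
The middle equation gives $(rx)'=(x-z)r'$ and $(rx^2)'=x(x-2z)r'$. Using \eqref{Q} and \eqref{constraint}, we find
\begin{equation}\label{mass}
(rx^2)'=-\tfrac12r^2Q\,r',\qquad \mathcal M'=\tfrac12r^2W\,r',\qquad\text{where}\quad 2\mathcal M\equiv r\left[1-\epsilon+\gamma r-(1-x)^2\right].
\end{equation}

\section{General $F(T)$ case: necessary conditions}\label{sec3}

In this section no convexity is assumed.

\subsection{Asymptotic form of the ends}\label{sec3a}

Near an end of a wormhole we may use $r$ as the coordinate. By \eqref{ends} we have $F_T\to1$, $\Psi\to1$ and $|x|\leq{\rm const}\,|r'|$. Hence, for any source,
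\begin{equation}\label{sign}
1-\Psi x=r'+x\left(F_T^{-1}-\Psi\right)=r'\,[1+o(1)] .
\end{equation}
In vacuum, \eqref{I1} and \eqref{sign} give
\begin{equation}\label{boot}
|Q|\leq{\rm const}\,\frac{|x|+|E|}{r^2}.
\end{equation}
Since $Q\to0$, the first equation in \eqref{mass} gives $x=o(r)$. Then \eqref{boot} gives $Q=O(1/r)$, and \eqref{mass} in turn gives $x=O(\sqrt r)$. We also need two relations. The first is $r'=1-x+O(xQ)$. The second, from \eqref{I2}, is
\begin{equation}\label{lapse}
\frac{d}{dr}\ln\left(re^{2\Phi}\right)=\frac{1-E+O(|EQ|+r^2Q^2)}{r\,r'^2}.
\end{equation}
There are two cases.
\begin{enumerate}
\item $\gamma\neq0$. Here $d\mathcal M/dr=O(1)$, so $(1-x)^2=\gamma r+O(1)$. This forces $\gamma>0$. The right side of \eqref{lapse} is $2/r+O(r^{-2})$, and therefore
\begin{equation}\label{endlin}
r'^2=\gamma r+O(1),\qquad e^{2\Phi}=a_\pm\left[\gamma r+O(1)\right],
\end{equation}
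with constants $a_\pm>0$.

\item $\gamma=0$. Now \eqref{boot} gives $Q=O(r^{-3/2})$, so $\mathcal M=O(\ln r)$ and $x$ is bounded. Then $Q=O(r^{-2})$, and $\mathcal M=M_\pm+O(1/r)$ for constants $M_\pm$. Thus $r'^2\to1-\epsilon$, and \eqref{ends} forces $\epsilon<1$. Integrating \eqref{lapse}, we obtain
\begin{equation}\label{endcone}
r'^2=1-\epsilon-\frac{2M_\pm}{r}+O(r^{-2}),\qquad e^{2\Phi}=a_\pm\left[1-\epsilon-\frac{2M_\pm}{r}+O(r^{-2})\right].
\end{equation}
\end{enumerate}
To the order shown, these are the asymptotics of the black holes of Einstein--dRGT gravity with the same reference metric \cite{CaiHu,HB}.

\subsection{Lower bound on the massive coupling}

Let $\gamma\geq0$, and allow any matter with non-negative radial pressure, so that $\tau\leq\epsilon$. We claim that a wormhole can exist only if
\begin{equation}\label{tension}
\epsilon\geq\frac{1}{\Psi(T_1)}>0\qquad\text{for some } T_1\leq0 .
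\end{equation}
If $\epsilon\geq1$ this holds with $T_1=0$, so suppose that $\epsilon<1$.

Near $l=-\infty$ we have $x>1>\tau$ by \eqref{ends}, and $\Psi x>1$ by \eqref{sign}. Identity \eqref{I1} then gives $T<0$ there. Near $l=+\infty$, on the other hand, \eqref{sign} gives $\Psi x<1$. There is therefore a first point $l_1$ at which $T=0$ or $\Psi x=1$. On $(-\infty,l_1]$ we have $T\leq0$ and $\Psi x\geq1$, so $x$ and $\Psi$ remain positive. At $l_1$ the right side of \eqref{I1} vanishes. Hence $\tau=x\geq1/\Psi$ at that point, which proves \eqref{tension}.

We have thus shown the following.

\begin{theorem}\label{th1}
For any $F$, a vacuum wormhole requires $\epsilon>0$, together with either $\gamma>0$, or $\gamma=0$ and $\epsilon<1$. Its ends have the form \eqref{endlin} or \eqref{endcone}, respectively. If $\gamma\geq0$, condition \eqref{tension} is necessary both in vacuum and in the presence of matter with non-negative radial pressure.
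\end{theorem}

\section{Convex $F(T)$ solutions}\label{sec4}

We call $F$ \emph{regular convex} on an open interval $I\ni0$ if
\begin{equation}\label{regular}
F_T>0,\qquad F_{TT}>0,\qquad F_T+2TF_{TT}>0\qquad\text{on } I .
\end{equation}
Since $dQ/dT=F_T(F_T+2TF_{TT})$, the map $T\mapsto Q$ is then an increasing diffeomorphism of $I$ onto an open interval $J$. From $dH/dQ=-1/(2F_T)$ we see that $\Psi$ is the mean of $1/F_T$ between $0$ and $Q$, and that $dW/dQ$ has the sign of $Q$. Therefore
\begin{equation}\label{Psi}
1<\Psi<\frac1{F_T}\quad(T<0),\qquad 0<\Psi<1\quad(T>0),\qquad W>0\quad(T\neq0).
\end{equation}
We denote the left side of \eqref{main} by $\Gamma(r)$. It equals $F(T)/T$ at $T=-2/r^2$. By convexity it is strictly increasing in $r$, and $F_T(-2/r^2)<\Gamma(r)<1$.

In the next three subsections we assume that $\gamma\geq0$ and that \eqref{main} has a root $r_*$ with $T_*\equiv-2/r_*^2\in I$. We set
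\begin{equation}
E_*=E(r_*)=\Gamma(r_*)\in(0,1),\qquad k=\frac{\epsilon}{r_*}-\gamma=\gamma+\frac{E_*}{r_*},
\end{equation}
and we also assume that
\begin{equation}\label{range}
\left[-\tfrac{27}{10}k^2,\ \tfrac12k^2\right]\subset J .
\end{equation}
We fix $Q_1,Q_2\in J$ with $Q_1<-\frac{27}{10}k^2$ and $Q_2>\frac12k^2$.

\subsection{Dynamical system and two inequalities}

Through \eqref{Q}, both $T$ and $F_T$ become smooth functions of $(r,x,z)$ on the open set where $r>0$ and $Q\in J$. On this set \eqref{system} is a smooth autonomous system, also at points where $r'=0$. Differentiating \eqref{Q} along it gives
\begin{equation}\label{Qprime}
Q'=-\frac{4B}{r^3},\qquad B=x^2+z^2-x(\epsilon-\gamma r).
\end{equation}
Let $Y$ be the right side of the last equation in \eqref{system}. Then $B/F_T+Y=-r'(2x-\epsilon+\gamma r)$, and so
\begin{equation}
\frac{r^3}{2}\left[H+\frac{2(z-x)+E}{r^2}\right]'=\frac{B}{F_T}+Y+r'(2x-\epsilon+\gamma r)=0 .
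\end{equation}
The constraint is thus preserved. Any solution of \eqref{system} that satisfies it at one point solves all the vacuum FEs, with $\Phi$ obtained from $\Phi'=z/(rF_T)$. In particular, \eqref{Q} ensures that $T$ is the torsion scalar \eqref{T} of the resulting pair.

The first inequality comes from convexity, which gives $F(-2/r^2)\geq F(T)+F_T(T)\,(-2/r^2-T)$. Multiplying by $-r^2/2$ and using \eqref{I2}, we obtain
\begin{equation}\label{key}
F_T\,r'\,(r'+2r\Phi')\ \geq\ \Gamma(r)-E(r),
\end{equation}
with equality only if $T=-2/r^2$. The right side is strictly increasing in $r$ and vanishes at $r_*$. Hence $r'$ cannot vanish at any $r>r_*$, and in that region $r'+2r\Phi'$ has the sign of $r'$.

The second inequality concerns points where $Q'\geq0$, that is, where $B\leq0$. At such a point $(x,z)$ lies in the disc whose diameter joins $(0,0)$ to $(\epsilon-\gamma r,0)$. We can therefore write $(x,z)=\xi(\epsilon-\gamma r)(1,y)/(1+y^2)$, with $0\leq\xi\leq1$ and $y$ real. Then
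\begin{equation}
Q=\xi^2\left(\frac{\epsilon}{r}-\gamma\right)^2\frac{2(2y-1)}{(1+y^2)^2}.
\end{equation}
The last factor has its minimum $-27/10$ at $y=-1/3$ and its maximum $1/2$ at $y=1$. For $r\geq r_*$ we have $|\epsilon/r-\gamma|\leq k$, because $k>\gamma$. Therefore
\begin{equation}\label{disc}
r\geq r_*\ \text{ and }\ Q'\geq0\qquad\Longrightarrow\qquad -\tfrac{27}{10}k^2\leq Q\leq\tfrac12k^2 .
\end{equation}
Consequently, in the region $r\geq r_*$, the function $Q$ cannot reach $Q_2$ from below as $l$ increases. Nor can it reach $Q_1$ from above as $l$ decreases.

\subsection{Solutions near the throat}

At $l=0$ we choose
\begin{equation}\label{data}
r=r_*,\qquad x=x_*\equiv F_T(T_*),\qquad z=0 .
\end{equation}
Equation \eqref{Q} gives $T=T_*$, so $r'=0$ and $x'=0$. The constraint reduces to \eqref{main} and is satisfied. Since $x_*<E_*$, we have $B=x_*(x_*-E_*-\gamma r_*)<0$. Hence $Q'>0$ and
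\begin{equation}\label{flare}
r''=\frac{(F_T)'}{F_T}>0 ,
\end{equation}
so $l=0$ is a throat. By \eqref{disc}, $Q_1<Q<0$ there. For a sufficiently small $l_0>0$ we therefore have $r''>0$ on $[-l_0,l_0]$, and
\begin{align}
&r>r_*,\quad r'>0,\quad x<E_*,\quad Q_1<Q<Q_2 &&\text{at } l=l_0,\label{exitp}\\
&r>r_*,\quad r'<0,\quad Q_1<Q<0 &&\text{at } l=-l_0 .\label{exitm}
\end{align}

The data \eqref{data} belong to a one-parameter family. For $T_0$ near $T_*$, define $r_0$ by
\begin{equation}\label{family}
F_T(T_0)+\tfrac12r_0^2\left[T_0F_T(T_0)-F(T_0)\right]+2\gamma r_0=\epsilon .
\end{equation}
The left side has a positive derivative with respect to $r_0$, so $r_0$ is a smooth function of $T_0$, equal to $r_*$ at $T_*$. Take $r=r_0$, $x=F_T(T_0)$ and $z=\frac12x\,(1+\frac12r_0^2T_0)$ at $l=0$. These data have $T=T_0$ and $r'=0$, and by \eqref{I2} they satisfy the constraint. By \eqref{key}, $r_0<r_*$ when $T_0\neq T_*$. Solutions depend continuously on their data. For $T_0$ close enough to $T_*$, conditions \eqref{exitp} and \eqref{exitm} therefore still hold, and $r''>0$ on $[-l_0,l_0]$.

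\subsection{Extension to the two ends}

We now show that \eqref{exitp} and \eqref{exitm} imply global existence and the end conditions \eqref{ends}. By \eqref{key}, $r'$ keeps its sign for $|l|\geq l_0$. Thus $r$ increases outward on each side for as long as the solution exists.

\subsubsection{Bounds for $l\geq l_0$}

First, $x$ stays below $E_*$. At a first point with $x=E_*$ we would have $x'\geq0$, hence $z\leq0$ and $Q<0$. By \eqref{Psi}, $\Psi x<x/F_T<1$ there, so the right side of \eqref{I1} would be negative. Its left side is $2E_*[E_*-E(r)]\geq0$, a contradiction.

Next, $Q<Q_2$ by \eqref{disc}. For the lower bound we distinguish two cases.
\begin{itemize}
\item If $x>0$, then $0<1-r'<1$. Since $r'+2r\Phi'>0$, equation \eqref{T} gives
\begin{equation}\label{Tlow}
T>-\frac{2}{r^2}>T_* .
\end{equation}
\item If $x\leq0$ and $Q<0$, then $x<0$ and $1-\Psi x>1$. Identity \eqref{I1} gives $E<x<0$ and
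\begin{equation}
r^2|Q|\leq2|x|\,(|E|-|x|)\leq\tfrac12E^2\leq2\gamma^2r^2 .
\end{equation}
The last step uses $\epsilon>0$. Hence $Q>-2k^2$.
\end{itemize}
In both cases $Q>Q_1$.

\subsubsection{Bounds for $l\leq-l_0$}

Here $r'<0$ and $r'+2r\Phi'<0$. Hence $x>F_T>0$, and \eqref{T} gives $T<-2/r^2<0$. Moreover, $Q>Q_1$ by \eqref{disc}.

\subsubsection{Global existence}

On both sides $Q$ thus remains in the compact interval $[Q_1,Q_2]\subset J$, so $F_T$, $1/F_T$ and $H$ are bounded. Since $W\geq0$, equation \eqref{mass} shows that $\mathcal M$ does not decrease outward. By the definition of $\mathcal M$, this gives
\begin{equation}\label{xbound}
|x|\leq{\rm const}\,\sqrt r,\qquad\text{and hence}\qquad |r'|\leq{\rm const}\,\sqrt r .
\end{equation}
Thus $r$ and $x$ are bounded on bounded intervals of $l$. So is $z=x-\frac12(E+r^2H)$. The solution cannot leave a compact subset of the domain of \eqref{system} in a finite interval of $l$, and it therefore exists for all $l$.

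Suppose that $r$ stayed bounded on one side. Then $r'+2r\Phi'$ would be bounded there, and \eqref{key} would keep $|r'|$ above a positive constant, which is a contradiction. Hence $r\to\infty$ at both ends.

\subsubsection{The end $l\to+\infty$}

At points where $x>0$ and $T<0$, we have $|T|<2/r^2$ by \eqref{Tlow}. At all other points, \eqref{Psi} and $x<E_*$ give $1-\Psi x\geq1-E_*>0$. There \eqref{I1} and \eqref{xbound} give $Q=O(r^{-1/2})$. Hence $T\to0$. Finally, $r'>1-E_*/F_T$, and the right side tends to $1-E_*>0$.

\subsubsection{The end $l\to-\infty$}

We claim that there exist $\eta>0$ and $R$ such that, on this side,
\begin{equation}\label{claim}
r\geq R\ \text{ and }\ x\leq1+\eta\qquad\Longrightarrow\qquad z<-1 .
\end{equation}
Otherwise there is a sequence of points with $r\to\infty$, $\limsup x\leq1$ and $z\geq-1$. Since $Q<0$ and $x>0$, we also have $z<x/2$. So $x$ and $z$ are bounded along the sequence, and \eqref{Q} gives $Q\to0$ and $F_T\to1$. As $x>F_T$, it follows that $x\to1$ and $r'\to0$. The left side of \eqref{key} then tends to zero, while its right side is positive and increasing. This contradiction proves \eqref{claim}.

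For $r\geq R$ we thus have $dx/dr=-z/r>1/r$ whenever $x\leq1+\eta$. Hence $x$ eventually exceeds $1+\eta$ and stays above this value. From then on, \eqref{Psi} gives $\Psi x-1>\eta$ and $r'=1-x/F_T<-\eta$. Identity \eqref{I1} and the bound \eqref{xbound} then give $Q=O(r^{-1/2})$, so $T\to0$.

All of \eqref{ends} is now verified, and we have proved the following.

\begin{theorem}\label{th2}
Let $F$ be regular convex on $I$, and let $\gamma\geq0$. Suppose that \eqref{main} has a root $r_*$ with $-2/r_*^2\in I$, and that \eqref{range} holds. Then there is a one-parameter family of vacuum wormholes, each with exactly one throat. Their throat radii fill an interval with right endpoint $r_*$, and $r_*$ is attained. No vacuum solution with torsion in $I$ has a throat larger than $r_*$.
\end{theorem}

\subsection{Classification for globally regular models}

Suppose now that $J=\mathbb R$, so that \eqref{range} holds automatically. Since $|Q|\leq|T|$ for $T<0$, the interval $I$ is unbounded below. Let
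\begin{equation}
F_T^{\infty}=\lim_{T\to-\infty}F_T\in[0,1).
\end{equation}
As $r$ runs from $0$ to $\infty$, the function $\Gamma$ increases from $F_T^\infty$ to $1$. For $\gamma>0$, equation \eqref{main} therefore has a root exactly when $\epsilon>F_T^\infty$. For $\gamma=0$ it has a root exactly when $F_T^\infty<\epsilon<1$. In both cases the root is unique, and Theorem \ref{th2} provides the wormholes.

Conversely, if a vacuum wormhole exists, Theorem \ref{th1} gives $\gamma\geq0$, with $\epsilon<1$ when $\gamma=0$. It also gives $\epsilon\geq1/\Psi(T_1)\geq F_T(T_1)>F_T^\infty$, by \eqref{Psi}. This establishes our main result.

\begin{theorem}\label{th3}
Let $F$ be regular convex on its domain, and let $TF_T^2$ take all real values. Then vacuum wormholes exist if and only if $\gamma\geq0$ and \eqref{main} has a positive root. Equivalently, they exist if and only if
\begin{equation}
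\gamma>0,\ \ \epsilon>F_T^\infty\qquad\text{or}\qquad\gamma=0,\ \ F_T^\infty<\epsilon<1 .
\end{equation}
The root is the radius of the largest throat.
\end{theorem}

\section{Solutions in specific $F(T)$ models}\label{sec5}

\subsection{Power-law Born--Infeld case}\label{sec5a}

Consider
\begin{equation}\label{model}
F(T)=\frac{\lambda}{s}\left[1-\left(1-\frac{T}{\lambda}\right)^{s}\right],\qquad T<\lambda,\qquad \lambda>0,\qquad \tfrac12<s<1 .
\end{equation}
Here $F_T=(1-T/\lambda)^{s-1}$ is positive and has a positive derivative. Moreover,
\begin{equation}
F_T+2TF_{TT}=\left(1-\frac T\lambda\right)^{s-2}\left[1-(2s-1)\frac T\lambda\right]>0 .
\end{equation}
The function $Q=T(1-T/\lambda)^{2s-2}$ takes all real values, and $F_T^\infty=0$. By Theorem \ref{th3}, vacuum wormholes exist for every coupling that Theorem \ref{th1} allows. Its conditions on $\epsilon$ and $\gamma$ are therefore sharp.

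In particular, for fixed $C$, the model has vacuum wormholes at all sufficiently small $m>0$ if and only if
\begin{equation}
c_2<0\leq c_1 .
\end{equation}
The largest throat is determined by
\begin{equation}
\frac{\lambda r_*^2}{2s}\left[\left(1+\frac{2}{\lambda r_*^2}\right)^s-1\right]=\epsilon-2\gamma r_* .
\end{equation}
For $c_1=0$ and $m\to0$, this gives $r_*^2\simeq(2/\lambda)(s\epsilon)^{1/(1-s)}$.

\subsection{Born--Infeld case}

For $s=\frac12$, equation \eqref{model} is the Born--Infeld model \cite{FF}. It is regular convex, with $J=(-\lambda,\infty)$. Since $\Psi=2/(1+F_T)<2$, Theorem \ref{th1} excludes vacuum wormholes for $\epsilon\leq\frac12$. The assumption $J=\mathbb R$ in Theorem \ref{th3} therefore cannot be dropped.

For $\gamma=0$ and $0<\epsilon<1$ we find
\begin{equation}
r_*^2=\frac{\epsilon^2}{2\lambda(1-\epsilon)},\qquad k^2=2\lambda(1-\epsilon).
\end{equation}
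Condition \eqref{range} holds, and vacuum wormholes exist, for $\frac{22}{27}<\epsilon<1$.

\subsection{Quadratic case}

For $F=T+\alpha T^2$ with $\alpha>0$, we have $I=(-\frac1{6\alpha},\infty)$ and $J=(-\frac{2}{27\alpha},\infty)$. Also,
\begin{equation}
\Psi=\frac{1+3\alpha T}{(1+2\alpha T)^2}=\frac98-\frac{(1+6\alpha T)^2}{8(1+2\alpha T)^2},
\end{equation}
so $\epsilon\geq\frac89$ is necessary. For $\gamma=0$ we find
\begin{equation}
r_*^2=\frac{2\alpha}{1-\epsilon},
\end{equation}
and the hypotheses of Theorem \ref{th2} become $\frac56<\epsilon<1$ and $\epsilon^2(1-\epsilon)<\frac{40}{729}$. Vacuum wormholes therefore exist for $0.94\leq\epsilon<1$.

\subsection{Weak torsion case}

Any $F$ with $F_{TT}(0)>0$ is regular convex near $T=0$. Choose a radius $r_*$ and a coupling $\gamma\geq0$, and set $\epsilon=\Gamma(r_*)+2\gamma r_*$. Since $k<\gamma+1/r_*$, Theorem \ref{th2} applies whenever $r_*$ is large and $\gamma$ is small. Every such model therefore has arbitrarily large vacuum wormholes.

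For the solution \eqref{data}, the numbers $Q_1$ and $Q_2$ can be taken as close as we like to the endpoints in \eqref{range}. Hence $|Q|\leq\frac{27}{10}k^2$ everywhere, and $F_T$ is uniformly close to $1$.

For fixed $\epsilon>1$ and $\gamma\to0$ we have $r_*\simeq(\epsilon-1)/(2\gamma)$. This is the horizon radius of the extremal Einstein--dRGT black hole. The situation is analogous to that of \cite{MMP}, where a small Casimir energy turns a near-extremal throat into a wormhole.

\section{Physical features and comparison between cases}\label{sec6}

\paragraph*{Traversability and completeness.}
The function $\Phi$ is smooth on the whole line, so there is no horizon. By \eqref{endlin} and \eqref{endcone}, $e^{2\Phi}$ is bounded below by a positive constant, as is $r$. A geodesic with energy $\mathcal E$, angular momentum $L$ and squared norm $\sigma$ obeys
\begin{equation}
\dot t=\mathcal Ee^{-2\Phi},\qquad \dot l^{\,2}=\mathcal E^2e^{-2\Phi}-\frac{L^2}{r^2}+\sigma ,
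\end{equation}
and its angular velocity is $L/r^2$. All these velocities are bounded, so every geodesic is complete. Radial light rays run from one end to the other. Any two radii are joined by a radial timelike geodesic of sufficiently high energy.

\paragraph*{Energy conditions and mass.}
There is no matter, so no matter violates the ECs. For $c_1=0$ the massive stress is $\rho=-P_r=\epsilon/(\kappa r^2)$, $P_t=0$, which is that of a cloud of strings \cite{Letelier}. It obeys the null, weak, strong and dominant ECs even if one counts it as matter. In this case the data \eqref{data} give $\mathcal M=\frac12r_*^3W(T_*)$ at the throat, and $\mathcal M$ increases outward. Both ends of the largest wormhole therefore have positive mass:
\begin{equation}
M_\pm>\tfrac12r_*^3\,W(T_*)>0 .
\end{equation}

\paragraph*{How the throat is supported.}
The massive term has $\rho+P_r=0$, in agreement with \cite{HB}. At any vacuum throat, \eqref{system} gives $r''=(F_T)'/F_T$, so the flaring out is produced by the gradient of $F_T$. By \eqref{Qprime}, for regular convex $F$ this gradient is positive only when
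\begin{equation}
x\,\kappa r^2(\rho+P_t)_{\rm mass}>x^2+z^2 .
\end{equation}
The graviton mass thus acts indirectly: its \emph{tangential} null energy drives the torsion gradient. Neither ingredient suffices alone. For $m=0$ there is no vacuum wormhole, by Theorem \ref{th1}. For $F=T$, equations \eqref{system} make $r'e^{-\Phi}$ constant, so $r'$ cannot change sign.

\paragraph*{Convex and concave models.}
Along any wormhole, $x$ passes from values above $1$ to values below $1$. In vacuum, \eqref{I1} gives $r^2W=1-E$ at $x=1$. By Theorem \ref{th1} this is positive whenever $\epsilon\leq1$. If $F$ is concave and obeys the first and last inequalities in \eqref{regular}, then $W\leq0$. Such models have no vacuum wormholes with $\epsilon\leq1$, and in particular none with $c_1=0$.

\paragraph*{Asymptotic flatness and the massless limit.}
For $c_1=0$ the ends \eqref{endcone} are conical, with a deficit of solid angle $4\pi\epsilon$. In the models \eqref{model} this deficit can be arbitrarily small. It cannot vanish, since flat ends require $\epsilon=\gamma=0$, which Theorem \ref{th1} excludes. Section \ref{sec3a} uses only the equations near the ends. Matter of compact support therefore cannot restore flatness while the massive stress is nonzero.

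A nondegenerate Minkowski reference metric would not help. If $f$ is flat, static and spherically symmetric, its areal radius $R_f(l)$ obeys $f^{ll}R_f'^{\,2}=1$ and is monotonic. So $f$ cannot approach $g$ at both ends.

Finally, in the models \eqref{model} we have $\Gamma(r_*)\leq\epsilon$, so $r_*\to0$ as $m\to0$. The throat closes in the massless limit. For $F$ regular at $T=0$, the asymptotic flatness and the smooth massless limit reported in \cite{Source} thus have no counterpart among vacuum wormholes.

\section{Conclusions}\label{sec7}

We have shown that massive $F(T)$ gravity has smooth, geodesically complete traversable wormholes that contain no matter and have $F_T>0$ everywhere. The function $F$ is fixed in advance, and nothing is expanded in the graviton mass or in the torsion correction. For the models of Theorem \ref{th3}, the single equation \eqref{main} decides whether wormholes exist and gives the largest throat radius. Theorem \ref{th2} extends existence, in explicit ranges of the couplings, to the Born--Infeld and quadratic models, and it applies to every $F$ with $F_{TT}(0)>0$ for suitable couplings.

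These results have three limits. First, the solutions are defined by the regular system \eqref{system} with explicit data, and we have not found them in closed form. Second, the non-existence statements concern the pair \eqref{pair} and the end conditions \eqref{ends}. They do not cover other spin connections or time-dependent tetrads. Third, we have not proved stability, and it should not be assumed, given the known difficulties with the degrees of freedom of $F(T)$ gravity \cite{GGissues}.

Several questions remain. The exact thresholds in $\epsilon$ for the Born--Infeld and quadratic models are only bracketed here. The full range of throat radii below $r_*$ is not known, and neither is the case of concave $F$ with $\epsilon>1$. It would also be useful to compute the lensing by the two inequivalent mouths.

\end{document}
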